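\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,xspace,tikz}

\newcommand{\maxtotal}{\textsc{MaxTotal}\xspace}
\newcommand{\maxmin}{\textsc{MaxMin}\xspace}
\DeclareMathOperator{\ind}{ind}

\title{A Short Hardness Proof for Labeling Rotating Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  When a map turns and its labels stay horizontal, labels run into each
  other and into other points. The problem \maxtotal asks for one
  interval of angles per label during which it is shown, such that these
  collisions are avoided and the total length of the intervals is
  maximum. Gemsa, N\"ollenburg, and Rutter proved that \maxtotal is
  NP-complete, even for unit squares anchored at their lower-left
  corners.

  We give a simpler proof. It reduces from independent set, representing
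  each vertex by a single label and each edge by a straight row of
  labels. The optimum is an affine function of the independence number,
  and all coordinates are explicit multiples of $1/25$.
\end{abstract}

\section{Introduction}

Navigation devices turn the map so that the direction of travel points
up, while the text on the map stays horizontal. Labels that are disjoint
in one orientation may overlap in another, so some must be hidden for
part of the turn. To prevent flickering, each label may be shown during
only one interval of angles. Gemsa, N\"ollenburg, and
Rutter~\cite{gnr11,gnr16} introduced this model and the problem
\maxtotal of maximizing the total length of these intervals.

Their proof that \maxtotal is NP-complete~\cite[Theorem~1]{gnr11} starts
from planar 3-SAT. Chains, inverters, and turns are assembled into
literal readers, variable gadgets, and three kinds of pipes, which lead
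to clause gadgets. One has to determine the optimal states of the turn
and of the clause, each a group of interacting labels, and to fit all
parts together along directions that are multiples of $30^\circ$.

\paragraph{Our Results.}
We prove the same theorem, for the same labels, without turns, literal
readers, pipes, or clauses. The new ingredient is a point with four
neighbors that form a cross, one arm of which is tilted by an angle
$\varepsilon$. Its label can always be shown for an angle of $\pi/2$. It
can be shown for $\pi/2+\varepsilon$ only if three of its neighbors give
way. This is how a vertex of degree three behaves in the independent set
problem, and the same cross serves for branching and for bending. The
hardness proof relies on two outside facts: independent set is NP-hard
for planar graphs of maximum degree three, and such graphs have small
orthogonal grid drawings.

\paragraph{Related Work.}
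The notion of consistency goes back to Been et al.~\cite{bdy06}. From
Gemsa et al.~\cite{gnr11} we keep the idea of a chain of labels at
distance $\sqrt2$ whose ranges alternate, and that of changing its parity
by moving points closer together. Our stubs resemble their terminals.
Lemmas~\ref{lem:conflicts} and~\ref{lem:cells} are versions of their
lemmas on conflicts and discretization, and we prove both from scratch.
Drawing a planar graph on a grid and subdividing each edge an even number
of times is the method of Clark et al.~\cite{ccj90} for unit disk graphs;
the subdivision argument is due to Poljak~\cite{p74}.

Reductions from independent set are also known for trajectory-based
labeling~\cite{gnn13} and for rotating segments~\cite{r19}. The former
uses instances whose conflicts do not change over time, and in the latter
a label is shown either always or never. Neither applies to \maxtotal,
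where two labels can share the rotation between them.

\section{Model}\label{sec:model}

A \emph{map} is a set $P$ of $n$ points together with pairwise disjoint,
closed, axis-parallel rectangles $\ell_p$, $p\in P$, the \emph{labels}.
Each label $\ell_p$ has its \emph{anchor} $p$ on its boundary. We keep
the points fixed and turn every label counterclockwise about its anchor
by a common angle $\alpha\in\mathbb{R}/2\pi\mathbb{Z}$.

A \emph{labeling} assigns to every $p$ a connected, possibly empty set
$A_p$ of angles, the \emph{range} in which $\ell_p$ is \emph{active}. It
is \emph{consistent} if at every angle the active labels are pairwise
disjoint and none contains a point of $P$ other than its anchor. Its
\emph{value} is $\sum_p|A_p|$, where $|\cdot|$ denotes arc length. Given
a map and a number $K$, \maxtotal asks whether some consistent labeling
has value at least $K$.

Verifying a solution involves comparing a sum of angles with $K$. For
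membership in NP we count this comparison as an elementary operation, as
is implicit in~\cite{gnr11}. The hardness proof needs no such convention;
see also Remark~\ref{rem:bits}.

\section{Properties of consistent labelings}

We first consider unit squares anchored at their lower-left corners. For
them we replace $\alpha$ by the \emph{heading} $\beta=\alpha+\pi/4$, the
direction from an anchor to the opposite corner of its label.

\begin{lemma}\label{lem:conflicts}
  Let $q$ lie at distance $d>1$ from $p$ in direction $\theta$. If
  $d>\sqrt2$, then $\ell_p$ and $\ell_q$ never meet. Otherwise let
  $\delta(d)=\pi/4-\arccos(1/d)\in[0,\pi/4)$. Then $\ell_p$ contains $q$
  if and only if $\beta$ is within $\delta(d)$ of $\theta$, and the two
  labels meet if and only if $\beta$ is within $\delta(d)$ of
  $\theta+j\pi/2$ for some integer $j$.
\end{lemma}
\begin{proof}
  In coordinates that turn with the labels, $q-p=d(\cos\psi,\sin\psi)$
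  with $\psi=\theta-\beta+\pi/4$. The label $\ell_p$ contains $q$ exactly
  when this vector lies in $[0,1]^2$, that is, when
  $\arccos(1/d)\le\psi\le\pi/2-\arccos(1/d)$. For $d>\sqrt2$ this never
  happens. The labels meet exactly when the vector lies in $[-1,1]^2$,
  the union of the rotations of $[0,1]^2$ by multiples of $\pi/2$. \qed
\end{proof}

We call $p$ and $q$ \emph{neighbors} if $d\le\sqrt2$, and we call the
directions $\theta\pm\pi/2$ their \emph{normals}. If $\nu$ is one normal,
$-\nu$ denotes the other. A \emph{window} of $p$ is a maximal arc of
headings at which $\ell_p$ contains no other point. In a consistent
labeling each range lies in a window. Lemma~\ref{lem:conflicts} gives two
rules.
\begin{itemize}
\item[(a)] The labels of two neighbors meet at both of their normals.
\item[(b)] Let $d=\sqrt2$, and let $A_p$ and $A_q$ lie in windows. If no
  normal of $p$ and $q$ belongs to both ranges, then the two labels never
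  meet while both are active.
\end{itemize}
For~(b), note that $\delta(\sqrt2)=0$ and that at the headings $\theta$
and $\theta+\pi$ one label contains the anchor of the other.

The next lemma is needed only for membership in NP, and it holds for
arbitrary rectangles. Whether $\ell_p$ meets $\ell_q$, or contains $q$,
depends on whether the vector $q-p$, turned by $-\alpha$, lies in a fixed
rectangle. The vector is on the boundary of that rectangle for at most
eight angles, which we call \emph{events}. We also count $0$ as an event.
The $O(n^2)$ events and the open arcs between them are the \emph{cells}.
Within a cell no collision begins or ends.

\begin{lemma}\label{lem:cells}
  For every consistent labeling there is one of at least the same value
  whose ranges are unions of cells.
\end{lemma}
\begin{proof}
  Treat the open cells $J$ one after another. Pick $\alpha\in J$ at which
  the number of active labels is largest, and make exactly these labels
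  active throughout $J$. This creates no collision and does not lower the
  value. A range $A$ containing $\alpha$ becomes $A\cup J$, which is
  connected. Any other range $A$ becomes $A\setminus J$, which is
  connected because $A$ and the complement of $J$ are both intervals of
  the circle cut open at $\alpha$. \qed
\end{proof}

\section{Complexity}

In the reduction all labels are unit squares anchored at their lower-left
corners, and ranges are given as sets of headings. We fix
\[
  \gamma=\arccos(7/25)\approx73.7^\circ
  \qquad\text{and}\qquad
  \varepsilon=\pi/2-\gamma ,
\]
so that $7/25<\varepsilon<\pi/4$. In describing the parts we assume that
a point has no neighbors other than those named.
Lemma~\ref{lem:placement} will confirm this.

\subsection{Basic Building Blocks}

\paragraph{Chain.}
A \emph{chain} is a sequence $u,p_1,\dots,p_m,v$ of points along a line.
The gaps between consecutive points have lengths in $(1,\sqrt2]$, and the
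first and last gaps have length $\sqrt2$. An \emph{inner} point $p_i$
between gaps of lengths $d$ and $d'$ has two windows, one on each side of
the line. Both have length
\[
  b(p_i)=\pi-\delta(d)-\delta(d').
\]
Each window contains one normal, which cuts it into two arcs longer than
$\pi/4$.

\begin{lemma}\label{lem:chain}
  Let $\nu$ be a normal of a chain. If a consistent labeling has
  $\nu\in A_u$ and $(-1)^m\nu\in A_v$, then
  $|A_{p_i}|\le b(p_i)-\varepsilon$ for some $i$.
\end{lemma}
\begin{proof}
  Otherwise every $A_{p_i}$ contains a normal, since $\varepsilon<\pi/4$.
  By~(a) and induction this normal is $(-1)^i\nu$. Then $p_m$ and $v$ are
  both active at $(-1)^m\nu$, contradicting~(a). \qed
\end{proof}

\paragraph{Stub.}
A \emph{stub} at a point $v$ consists of two points $x=v+s$ and $y=v+2s$,
where $s$ has length $\sqrt2$. It blocks one heading for $v$ and has no
other effect on $v$.

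\begin{lemma}\label{lem:stub}
  Every consistent labeling has $|A_x|+|A_y|\le5\pi/2$. This bound is
  attained by ranges that are compatible with every window of $v$.
\end{lemma}
\begin{proof}
  Measure headings from $s$. The windows of $x$ are $(0,\pi)$ and
  $(-\pi,0)$, and that of $y$ is $(-\pi,\pi)$. If $A_x$ contains no
  normal, the sum is at most $\pi/2+2\pi$. If it contains one, then $A_y$
  avoids this normal and the sum is at most $\pi+3\pi/2$. By~(b) we may
  always take $A_x=(0,\pi/2)$ and $A_y=(-\pi,\pi)$. \qed
\end{proof}

\subsection{Gadgets of the Reduction}

\paragraph{Vertex Gadget.}
A vertex gadget is a point $v$ with four neighbors at distance $\sqrt2$.
Up to rotation and reflection, their directions are $0$, $\gamma$, $\pi$,
and $3\pi/2$; see Figure~\ref{fig:vertex}. We call the first three
directions \emph{ports}. The four directions delimit the windows of $v$,
and the normals are the multiples of $\pi/2$ and $\gamma\pm\pi/2$. Two
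windows will be used.
\begin{itemize}
\item The \emph{free} window $F=(\pi,3\pi/2)$ has length $\pi/2$ and
  contains no normal.
\item The \emph{wide} window $W=(\gamma,\pi)$ has length
  $\pi/2+\varepsilon$. It contains exactly one normal of each port, the
  \emph{key} of that port. The key is $\pi/2$ for the ports $0$ and
  $\pi$, and $\gamma+\pi/2$ for the port $\gamma$.
\end{itemize}

\begin{figure}[tb]
  \centering
  \begin{tikzpicture}[scale=.95]
    \fill[gray!40] (0,0) -- (73.74:.85) arc (73.74:180:.85) -- cycle;
    \fill[gray!15] (0,0) -- (180:.85) arc (180:270:.85) -- cycle;
    \foreach \t in {0,73.74,180} {
      \draw (0,0) -- (\t:2.5);
      \fill (\t:1) circle (2pt);
      \fill (\t:2) circle (2pt);
    }
    \draw (0,0) -- (0,-2);
    \fill (0,0) circle (2pt);
    \fill (0,-1) circle (2pt);
    \fill (0,-2) circle (2pt);
    \draw[dashed,->] (0,0) -- (90:1.7);
    \draw[dashed,->] (0,0) -- (163.74:1.7);
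    \node at (127:.55) {$W$};
    \node at (225:.52) {$F$};
    \node[below right] at (0,0) {$v$};
    \node[right] at (0:2.5) {port $0$};
    \node[right] at (73.74:2.5) {port $\gamma$};
    \node[left] at (180:2.5) {port $\pi$};
    \node[right] at (0,-1.5) {stub};
  \end{tikzpicture}
  \caption{A vertex gadget with its wide window $W$, its free window $F$,
    and its keys (dashed).}
  \label{fig:vertex}
\end{figure}

\begin{lemma}\label{lem:vertex}
  If a consistent labeling has $|A_v|>\pi/2$, then
  $|A_v|\le\pi/2+\varepsilon$ and $A_v$ contains the keys of all three
  ports.
\end{lemma}
\begin{proof}
  The only window longer than $\pi/2$ is $W$, and each key cuts $W$ into
  arcs of lengths $\varepsilon$ and $\pi/2$. \qed
\end{proof}

\paragraph{The Graph.}
Let $\ind(G)$ be the size of a largest independent set of $G$. Deciding
whether $\ind(G)\ge k$ is NP-hard for planar graphs of maximum degree
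three; Garey and Johnson~\cite{gj77} state this for the complementary
vertex cover problem. Every planar graph of maximum degree at most four
can be drawn in polynomial time, without crossings, on an integer grid of
polynomial size, with vertices at grid points and edges along grid
lines~\cite{tt89}.

Take such a drawing of $G$ and double its coordinates. Subdivide each
edge at all its bends and, if their number is odd, at one further grid
point. In the resulting graph $H$ every edge is a horizontal or vertical
segment.

Replacing an edge $uv$ by a path $uxyv$ raises the independence number by
exactly one. Indeed, any old independent set can be extended by $x$ or
$y$. Conversely, a new one becomes independent in the old graph if we
delete $x$ or $y$ when one of them is present, and $u$ otherwise. Hence
$\ind(H)=\ind(G)+(|V(H)|-|V(G)|)/2$, and it is NP-hard to decide, given
$H$, its drawing, and $k$, whether $\ind(H)\ge k$.

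\paragraph{Gadget Placement.}
The vectors $e=(7/5,1/5)$ and $f=(1/5,7/5)$ have length $\sqrt2$ and
enclose the angle $\gamma$. Apply the linear map $(i,j)\mapsto6(ie+jf)$
to the drawing of $H$. The set $P$ consists of the vertices and the
following points.
\begin{enumerate}
\item At each vertex choose three of the directions $\pm e,\pm f$ as
  ports, including those of all incident edges. Two ports are opposite.
  Attach a stub perpendicular to them, on the side away from the third
  port. Also attach a stub at each port that has no edge.
\item The length of each edge $uv$ is a multiple of $6\sqrt2$. Cut it
  into gaps of length $\sqrt2$, which gives a chain with an odd number of
  inner points. The keys $\nu_u$ and $\nu_v$ of its two ports are normals
  of this chain. If $\nu_u=\nu_v$, replace the second to fifth gaps by
  five gaps of length $\frac45\sqrt2$.
\end{enumerate}
Every vertex is now a vertex gadget, and every edge is a chain whose
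number $m$ of inner points satisfies
\begin{equation}\label{eq:parity}
  \nu_v=(-1)^m\nu_u .
\end{equation}
The construction takes polynomial time, and all coordinates are
polynomially bounded multiples of $1/25$.

\begin{lemma}\label{lem:placement}
  Two points of $P$ are neighbors only if they are consecutive on a chain
  or on a stub together with its vertex. The labels are pairwise disjoint
  at $\alpha=0$.
\end{lemma}
\begin{proof}
  Assign each inner point to its edge, each stub point to its vertex, and
  each vertex to itself. Every point is within $2\sqrt2$ of its object.
  Two disjoint objects were separated by at least $1$ in some grid
  coordinate, so they are now at least $6\sqrt2\sin\gamma>5\sqrt2$ apart.
  Their points are therefore not neighbors.

  If the objects of two points intersect, both points lie on the four
  rays of one vertex $v$. On a common ray, non-consecutive points are at
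  least $\frac85\sqrt2$ apart. Otherwise the points have distances
  $r,r'\ge\sqrt2$ from $v$ and their rays enclose an angle of at least
  $\gamma$. Their squared distance is then at least
  $r^2+r'^2-\frac{14}{25}rr'\ge\frac{36}{25}rr'>2$.

  Finally, consecutive points differ by at least
  $\frac45\cdot\frac75>1$ in one coordinate, so their labels are disjoint
  at $\alpha=0$. Labels of non-neighbors never meet. \qed
\end{proof}

\begin{theorem}\label{thm:main}
  \maxtotal is NP-complete, even if all labels are unit squares anchored
  at their lower-left corners.
\end{theorem}
\begin{proof}
  Let $B$ be the sum of $\pi/2$ for each vertex, $5\pi/2$ for each stub,
  and $b(p)$ for each inner point $p$. We claim that the optimal value of
  the constructed map is
  \begin{equation}\label{eq:opt}
    B+\varepsilon\cdot\ind(H).
  \end{equation}

  Let $I$ be an independent set of $H$. Give the vertices in $I$ their
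  wide windows, the other vertices their free windows, and the stubs the
  ranges of Lemma~\ref{lem:stub}. Write each chain as
  $u,p_1,\dots,p_m,v$ with $v\notin I$, and give $p_i$ its whole window
  containing $(-1)^i\nu_u$. Consecutive inner points then have disjoint
  ranges. Of the two normals of the chain, $A_u$ contains at most
  $\nu_u$, $A_{p_1}$ contains only $-\nu_u$, and $A_v$ contains neither.
  By~(b) the labeling is consistent. Its value is $B+\varepsilon|I|$.

  Conversely, take any consistent labeling. Let $S$ be the set of
  vertices $v$ with $|A_v|>\pi/2$, and let $t$ be the number of edges
  with both ends in $S$. By Lemma~\ref{lem:vertex}, each vertex in $S$
  exceeds its share of $B$ by at most $\varepsilon$ and is active at its
  keys. No other vertex, stub, or inner point exceeds its share.
  By~\eqref{eq:parity} and Lemma~\ref{lem:chain}, each of the $t$ edges
  has an inner point that falls short of its share by at least
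  $\varepsilon$. So the value is at most $B+\varepsilon(|S|-t)$. Deleting
  one end of each of these edges from $S$ leaves an independent set, so
  $|S|-t\le\ind(H)$. This proves~\eqref{eq:opt}.

  The number $B$ is an integer combination of the constants $\pi/2$ and
  $\delta(\frac45\sqrt2)$ with polynomially bounded coefficients. We can
  thus compute in polynomial time a rational $K$ within $1/20$ of
  $B+(k-\frac12)\varepsilon$. Since $\varepsilon/2>1/10$, the optimum is
  above $K+1/20$ if $\ind(H)\ge k$ and below $K-1/20$ otherwise. Hence
  \maxtotal is NP-hard.

  For membership in NP, with arbitrary rectangular labels,
  Lemma~\ref{lem:cells} lets us guess each range as a run of consecutive
  cells. We check the $O(n^2)$ cells for collisions and compare the value
  with $K$. \qed
\end{proof}

\begin{remark}\label{rem:bits}
  Only this last comparison uses the convention of
  Section~\ref{sec:model}. We do not claim that it can be made exactly in
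  polynomial time on a Turing machine; a similar issue arises for
  Euclidean tour lengths~\cite{ggj76}. For rational input, however, the
  sine and cosine of each event are algebraic of degree at most two. So a
  Turing machine can sort the events, check consistency, and compute $N$
  bits of the value in time polynomial in $N$ and the input size. The
  promise problem of distinguishing an optimum of at least $K$ from one
  below $K-\eta$, for a given rational $\eta>0$, therefore has ordinary
  NP certificates. By the proof above it is NP-hard already for
  $\eta=1/20$.
\end{remark}

\section{Conclusion}

A single label at a tilted cross, joined to its copies by straight
chains, is enough to make \maxtotal hard. Gemsa et al.~\cite{gnr11} also
give approximation algorithms, which are independent of the hardness
proof, and they use their gadgets to show that \maxmin, the problem of
maximizing the shortest range, is hard to approximate. Our reduction
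counts gains over all vertices and does not yield the latter result. It
would be interesting to find an equally small gadget for \maxmin.

\end{document}
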